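\documentclass{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\alg}{\textnormal{T-Min-PPR}_{k,\eps}}
\newcommand{\pp}[1]{\medskip\noindent\textbf{#1}}

\title{The PageRank Floor and a Short Analysis of Min-PPR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ranking of the nodes of a graph should reflect its link structure, and it should be expensive to manipulate. Farach-Colton et al.\ proved that on fast-mixing graphs both goals are met by Min-PPR, the normalized minimum of several personalized PageRanks: it has low \emph{distortion} and high \emph{spam resistance}.

We give a short, self-contained proof of both halves of their main result. The proof is organized around one vector, the \emph{floor}, which is the minimum of all the personalized PageRanks of the graph. Each half follows from a lower bound on the floor in less than a page.

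The resulting statements are also stronger. The constant in the distortion bound drops from $210$ to $48$. Spam resistance, with the original constant and cost function, holds up to mixing time $1/(6\eps)$ instead of $1/(3\eps(3+\log_2 n))$, where $\eps$ is the reset probability.
\end{abstract}

\section{Introduction}\label{sec:intro}

PageRank~\cite{BP} scores the nodes of a graph by how often they are visited by a random walk that occasionally restarts. Where it restarts matters. If it restarts at a uniformly random node, then a spammer can collect rank just by creating nodes. If it always restarts at one trusted node, then this attack fails, but the trusted node and its neighbors can receive far too much rank.

Farach-Colton, Farach-Colton, Goldberg, Koml\'os, Lapinskas, Levi, Medina and Mosteiro~\cite{FC} made this tension precise, and resolved it with Min-PPR. This algorithm runs one walk from each of $k$ trusted centers, gives every node the least of its $k$ scores, and normalizes. Their main result has two halves, both for graphs that mix quickly.
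\begin{itemize}
\item \emph{Low distortion}~\cite[Theorem 10]{FC}. With logarithmically many random centers, Min-PPR is likely to approximate the stationary distribution at all nodes simultaneously.
\item \emph{High spam resistance}~\cite[Theorem 11]{FC}. The untrusted nodes can be priced so that obtaining rank $s$ costs a spammer at least an $\eps s/(3k)$ fraction of their total price.
\end{itemize}
We know of no proof of either statement other than the original one.

\pp{Our contribution.} We derive both halves from lower bounds on the \emph{floor} $f$, where $f[y]$ is the least score that any center at all gives to $y$. The floor does not depend on the chosen centers or on the attack, and mixing is used only to bound it.

For distortion, the argument in~\cite{FC} tracks a relative error that varies from node to node and is unbounded as the stationary probability tends to zero. It passes through an entropy bound on total variation distance, a tail bound involving expected mixing times, an accuracy lemma with two cases, and a final analysis with three. We instead measure the error of the floor against the truncated stationary distribution that appears in the definition of distortion. One error parameter then serves for every node, and a single inequality controls the contraction, the normalizing constant and the distribution of the random centers. No entropy estimate or case analysis is needed.

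For spam resistance, the argument in~\cite{FC} distinguishes attacks that destroy much of the minimum from those that do not, and treats the former by partitioning the nodes according to their minimizing center. We prove one inequality that is valid for every graph and every attack:
\[
 (\text{rank of the spammer})\cdot\|f\|\ \le\ \sum_{\text{centers }c}\Pr(\text{the walk from $c$ meets a purchased node before it resets}).
\]
A few more lines bound $\|f\|$ independently of the number of nodes, which removes the logarithm from the hypothesis. Several ingredients of the original proof survive in ours, and we list them in Section~\ref{sec:related}.

\pp{Roadmap.} Section~\ref{sec:prelim} fixes notation, and Sections~\ref{sec:def-spam} and~\ref{sec:def-dist} recall the two definitions from~\cite{FC}. Section~\ref{sec:results} states the theorems, Section~\ref{sec:floor} bounds the floor, and Section~\ref{sec:related} reviews earlier work. Appendices~\ref{app:dist} and~\ref{app:spam} deduce the theorems.

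\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a directed graph with $n\ge2$ nodes. Sinks are given self-loops, and $M$ is the transition matrix of the walk that follows a uniformly random out-edge. Vectors are rows, $\|\cdot\|$ is the $\ell_1$-norm, and $p[A]=\sum_{v\in A}p[v]$. Minima and inequalities between vectors are taken coordinate by coordinate. A \emph{ranking vector} is a probability distribution on the nodes.

For distributions $p$ and $q$, put $\dtv(p,q)=\frac12\|p-q\|$. Recall that $\|\min\{p,q\}\|=1-\dtv(p,q)$, and that the means under $p$ and $q$ of a function with values in $[0,b]$ differ by at most $b\cdot\dtv(p,q)$.

We call $G$ \emph{ergodic} if all rows of $M^t$ converge to the same distribution $\pi$, the \emph{reference rank}. Then $\pi M=\pi$; we allow $\pi$ to have zero entries. The \emph{mixing time} $\tau$ is the least $t$ for which every row of $M^t$ is within total variation distance $1/4$ of $\pi$. Since $n\ge2$, we have $\tau\ge1$. We will use the standard estimate
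\begin{equation}\label{eq:mix}
 \big|M^t[x,y]-\pi[y]\big|\le 2^{-\lfloor t/\tau\rfloor}.
\end{equation}
Indeed, if the entries of $u$ sum to zero, then $uM^\tau=\sum_x u[x]\,(M^\tau[x,\cdot]-\pi)$ has norm at most $\|u\|/2$. By induction, $\|M^t[x,\cdot]-\pi\|\le2\cdot2^{-\lfloor t/\tau\rfloor}$, and no entry of a zero-sum vector exceeds half its norm in absolute value.

Fix a \emph{reset probability} $\eps\in(0,1)$. For a distribution $r$ on $V$, the \emph{PageRank with reset vector $r$} is the solution of $p_r=\eps r+(1-\eps)p_rM$, namely
\begin{equation}\label{eq:series}
 p_r=\eps\sum_{t\ge0}(1-\eps)^t\,rM^t.
\end{equation}
Thus $p_r$ is the law of the endpoint of an $N$-step walk started from $r$, where $N$ is independent of the walk and $\Pr(N\ge t)=(1-\eps)^t$. When $r$ is concentrated on a node $c$, we write $p_c$ and call it the \emph{personalized PageRank (PPR)} with \emph{center} $c$. By~\eqref{eq:series},
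\begin{equation}\label{eq:linear}
 p_r=\sum_{x\in V}r[x]\,p_x\qquad\text{and}\qquad \pi=p_\pi=\sum_{x\in V}\pi[x]\,p_x.
\end{equation}

\section{Defining Spam Resistance}\label{sec:def-spam}

A \emph{ranking algorithm} maps a graph and a non-empty set $T$ of \emph{trusted} nodes to a ranking vector. In an \emph{attack} on $(G,T)$, the spammer purchases a set $P\subseteq V\setminus T$, creates a set $S$ of new nodes, and chooses the out-edges of the nodes of $S\cup P$ freely. The algorithm is then run on $(H,T)$, where $H$ is the resulting graph.

A \emph{cost function} is a probability distribution $C$ on $V\setminus T$. We assume $T\ne V$, so that cost functions exist. (If $T=V$, no trusted node can reach the spammer, and Min-PPR gives the spammer nothing.)

\begin{definition}[\cite{FC}]
A ranking algorithm is \emph{$\sigma$-spam resistant} on a class of graphs if each $G$ in the class and each trusted set $T$ admit a cost function $C$ with the following property: whenever an attack earns the nodes of $S\cup P$ total rank $s$, we have $C[P]\ge\sigma s$.
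\end{definition}

The \emph{cost function of the PPR} with trusted center $c$, written $C_c$, is the restriction of $p_c$ to $V\setminus T$, scaled to have sum $1$. If this restriction is zero, let $C_c$ be any cost function. Either way, $C_c\ge p_c$ on $V\setminus T$.

\section{Defining Distortion}\label{sec:def-dist}

Distortion is the worst multiplicative error relative to $\pi$, after all values below a threshold $n^{-\delta}$ have been raised to that threshold. Let $G$ be ergodic, let $\delta\ge1$, and put
\[
 w[y]=\max\{\pi[y],\,n^{-\delta}\},\qquad\text{so that}\qquad\|w\|\le1+n^{1-\delta}\le2.
\]

\begin{definition}[\cite{FC}]
The \emph{distortion} of a ranking vector $z$ on $G$ is
\[
 D_\delta(z,G)=\max_{y\in V}\ \max\left\{\frac{\max\{z[y],n^{-\delta}\}}{w[y]},\ \frac{w[y]}{\max\{z[y],n^{-\delta}\}}\right\}.
\]
The two ratios are the \emph{stretch} and the \emph{contraction} at $y$.
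\end{definition}

\section{Min-PPR is accurate and expensive to spam}\label{sec:results}

\pp{The algorithm.} A non-empty set $K$ of nodes is \emph{coherent} if some node is reachable from all of its members. By~\eqref{eq:series}, this says exactly that $m=\min_{c\in K}p_c$ is non-zero. In that case the \emph{Min-PPR} of $K$ is $m/\|m\|$.

The algorithm $\alg$ of~\cite{FC} selects a set $K$ of $\min\{k,|T|\}$ trusted centers without looking at the graph. It returns the Min-PPR of a largest coherent subset of $K$ in the input graph.

\pp{Min-PPR is accurate.} The first theorem concerns the graph before any attack.

\begin{theorem}[\textbf{Main Result}]\label{thm:dist}
Let $\delta\ge1$, $\eps\in(0,1)$ and $k\ge1$. Let $G$ be an ergodic graph with $n\ge3$ nodes and mixing time $\tau\le1/(48\eps\delta\log_2n)$. For any reset vector $r$, sample $X_1,\dots,X_k$ independently from $p_r$, and put $K=\{X_1,\dots,X_k\}$. With probability at least $1-4^{-k}n$,
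\[
 D_\delta\big(\alg(G,K),\,G\big)\le1+48\eps\delta\tau\log_2n.
\]
\end{theorem}

Theorem~10 of~\cite{FC} is obtained by replacing $48$ with $210$, and $\tau$ with an upper bound on $\tau$, in both the hypothesis and the conclusion. Each replacement weakens the statement.

\pp{Min-PPR is expensive to spam.} The second theorem holds for every choice of trusted centers.

\begin{theorem}[\textbf{Main Result}]\label{thm:spam}
Let $\eps\in(0,1)$ and $k\ge1$. On ergodic graphs with mixing time at most $1/(6\eps)$, the algorithm $\alg$ is $\eps/(3k)$-spam resistant. One may take the cost function $C=\frac1{|K|}\sum_{c\in K}C_c$.
\end{theorem}

Theorem~11 of~\cite{FC} has the same conclusion under the stronger hypothesis $\tau\le1/(3\eps(3+\log_2n))$. For fixed $k\ge2$, the hypothesis of Theorem~\ref{thm:spam} is optimal up to a constant factor, as the following example shows.

\begin{observation}
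For all integers $k\ge2$ and $\tau\ge1$, there is an ergodic graph with mixing time $\tau$ on which $\alg$ is not $\sigma$-spam resistant for any $\sigma>1/\tau$.
\end{observation}
\begin{proof}
Take $k$ directed paths of length $\tau$ that share only their last node, which has a self-loop, and trust their first nodes. The untrusted nodes form $\tau$ layers according to their distance from $T$, so some layer costs at most $1/\tau$. The spammer buys this layer and redirects it to a new sink. The centers remain coherent, and every node reachable from all of them belongs to the spammer, who therefore receives rank $1$.
\end{proof}

\section{The PageRank Floor}\label{sec:floor}

Define the \emph{floor} of $G$ by
\[
 f=\min_{x\in V}p_x.
\]
Every minimum of PPRs is at least $f$, and by~\eqref{eq:linear} so is every PageRank $p_r$. In this section $G$ is ergodic.

\subsection{The Floor at Each Node}

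\begin{lemma}\label{lem:point}
Let $n\ge3$, $\delta\ge1$ and $\alpha=3\eps\delta\tau\log_2n$. Then $f\ge\pi-\alpha w$.
\end{lemma}
\begin{proof}
Fix nodes $x,y$ and an integer $L\ge0$. Bound $\pi[y]-M^t[x,y]$ by $\pi[y]$ when $t<L\tau$, and by~\eqref{eq:mix} when $t\ge L\tau$. This gives
\begin{equation}\label{eq:deficit}
 \pi[y]-p_x[y]=\eps\sum_{t\ge0}(1-\eps)^t\big(\pi[y]-M^t[x,y]\big)\le\eps\tau\big(L\,\pi[y]+2\cdot2^{-L}\big).
\end{equation}
Take $L=\lceil\delta\log_2n\rceil$. Both $\pi[y]$ and $2^{-L}$ are at most $w[y]$, and $L+2\le3+\delta\log_2n\le3\delta\log_2n$ because $\log_23>3/2$. So the right-hand side is at most $\alpha w[y]$.
\end{proof}

\subsection{The Total Mass of the Floor}

For spam resistance we need only $\|f\|\ge1/3$. Under the hypothesis of~\cite{FC}, this already follows from~\eqref{eq:deficit}: taking $L=\lceil\log_2n\rceil$, maximizing over $x$ and summing over $y$ gives $1-\|f\|\le\eps\tau(3+\log_2n)\le1/3$. The next lemma is needed only to remove the logarithm.

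\begin{lemma}\label{lem:mass}
We have $\|f\|\ge\frac12(1-\eps)^{2\tau}\ge\frac12-\eps\tau$.
\end{lemma}
\begin{proof}
For each node $v$, let $g_v=\min\{M^\tau[v,\cdot],\,\pi\}$, so that $0\le g_v\le\pi$ and $\|g_v\|\ge3/4$. If $t\ge2\tau$, then $M^{t-\tau}[x,\cdot]$ is a convex combination of rows of $M^\tau$, and so is within distance $1/4$ of $\pi$. Hence for all $x$ and $y$,
\[
 M^t[x,y]\ \ge\ \sum_vM^{t-\tau}[x,v]\,g_v[y]\ \ge\ \sum_v\pi[v]\,g_v[y]-\frac{\pi[y]}4\ =:\ \nu[y].
\]
Keeping only the terms with $t\ge2\tau$ in~\eqref{eq:series}, we get $f\ge(1-\eps)^{2\tau}\nu$. The entries of $\nu$ sum to at least $3/4-1/4$, which proves the first inequality. The second is Bernoulli's inequality.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is~\cite{FC}, which is the source of the model, the algorithm as defined here, the cost function and the original theorems. We also keep three ideas from its proofs. The first is to bound a PPR from below by splitting~\eqref{eq:series} after logarithmically many mixing times. The second is to play that lower bound against the identity $p_\pi=\pi$, so as to show that few centers overrate a given node, and then to take a union bound. The third is to compare the walks before and after an attack until they reach a purchased node. That paper also studies closure properties of PageRank, and a modified algorithm for graphs that mix quickly only on average. We neither use nor reprove those further results.

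The series~\eqref{eq:series} and the linearity of PageRank are standard; see Jeh and Widom~\cite{JW}. Ng, Zheng and Jordan~\cite{NZJ} coupled walks on two graphs to bound the effect of edited links on PageRank. Hopcroft and Sheldon~\cite{HS} based a manipulation-resistant ranking on the probability of reaching a node before a reset. The total variation distance between a PageRank and the stationary distribution has been related to the mixing time by Vial and Subramanian~\cite{VS} and by Caputo and Quattropani~\cite{CQ}.

In Markov chain terminology, the floor is the best Doeblin minorization of the matrix with rows $p_x$, and $\|f\|$ is its Doeblin coefficient (see, e.g.,~\cite{LLMS}). Dimension-free comparisons between mixing, minorization and forget times appear in the work of Aldous, Lov\'asz and Winkler~\cite{ALW,LW}. Doubling the time to obtain a pointwise lower bound is familiar from the comparison of separation and total variation for reversible chains~\cite{AD,LPW}. Lemma~\ref{lem:mass} is an elementary statement of this kind, and we claim novelty only for its use here.

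\begin{thebibliography}{99}
\bibitem{AD} D.~Aldous and P.~Diaconis. Strong uniform times and finite random walks. \emph{Advances in Applied Mathematics}, 8:69--97, 1987.
\bibitem{ALW} D.~Aldous, L.~Lov\'asz and P.~Winkler. Mixing times for uniformly ergodic Markov chains. \emph{Stochastic Processes and their Applications}, 71:165--185, 1997.
\bibitem{BP} S.~Brin and L.~Page. The anatomy of a large-scale hypertextual web search engine. \emph{Computer Networks and ISDN Systems}, 30:107--117, 1998.
\bibitem{CQ} P.~Caputo and M.~Quattropani. Mixing time of PageRank surfers on sparse random digraphs. arXiv:1905.04993.
\bibitem{FC} G.~Farach-Colton, M.~Farach-Colton, L.~A.~Goldberg, H.~Koml\'os, J.~Lapinskas, R.~Levi, M.~Medina and M.~A.~Mosteiro. Graph ranking and the cost of Sybil defense. arXiv:1803.05001.
\bibitem{HS} J.~Hopcroft and D.~Sheldon. Manipulation-resistant reputations using hitting time. \emph{Internet Mathematics}, 5:71--90, 2008.
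\bibitem{JW} G.~Jeh and J.~Widom. Scaling personalized web search. In \emph{Proc.\ WWW}, 2003.
\bibitem{LLMS} D.~Lee, W.~Lu, A.~Makur and J.~Singh. Doeblin curves. arXiv:2606.19859.
\bibitem{LPW} D.~A.~Levin, Y.~Peres and E.~L.~Wilmer. \emph{Markov Chains and Mixing Times}. American Mathematical Society, 2009.
\bibitem{LW} L.~Lov\'asz and P.~Winkler. Reversal of Markov chains and the forget time. \emph{Combinatorics, Probability and Computing}, 7:189--204, 1998.
\bibitem{NZJ} A.~Y.~Ng, A.~X.~Zheng and M.~I.~Jordan. Link analysis, eigenvectors and stability. In \emph{Proc.\ IJCAI}, 2001.
\bibitem{VS} D.~Vial and V.~Subramanian. Restart perturbations for reversible Markov chains: trichotomy and pre-cutoff equivalence. arXiv:1907.02926.
\end{thebibliography}

\section*{Appendix}
\appendix

\section{Distortion of Min-PPR}\label{app:dist}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $\alpha=3\eps\delta\tau\log_2n\le1/16$ and $m=\min_{c\in K}p_c$. By Lemma~\ref{lem:point}, the vectors $m$, $p_r$ and all $p_x$ are at least $\pi-\alpha w$. Recall that $\|w\|\le2$.

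For a node $y$, let $B_y=\{x: p_x[y]>\pi[y]+7\alpha w[y]\}$ be the set of centers that overrate $y$. By~\eqref{eq:linear},
\[
 \pi[y]=\sum_x\pi[x]\,p_x[y]\ \ge\ \pi[y]-\alpha w[y]+8\alpha w[y]\,\pi[B_y].
\]
Thus $\pi[B_y]\le1/8$, and so $p_r[V\setminus B_y]\ge7/8-2\alpha\ge3/4$. The probability that all $k$ samples lie in $B_y$ is therefore at most $4^{-k}$. By a union bound over $y$, with probability at least $1-4^{-k}n$ we have
\[
 \pi-\alpha w\ \le\ m\ \le\ \pi+7\alpha w.
\]

Suppose this holds. Since $0<1-2\alpha\le\|m\|\le1$, the set $K$ is coherent and the output is $z=m/\|m\|$. It satisfies $\pi-\alpha w\le z\le\frac{1+7\alpha}{1-2\alpha}\,w$. As $w[y]=\max\{\pi[y],n^{-\delta}\}$, it follows that for every $y$,
\[
 (1-\alpha)\,w[y]\ \le\ \max\{z[y],n^{-\delta}\}\ \le\ \frac{1+7\alpha}{1-2\alpha}\,w[y].
\]
Hence $D_\delta(z,G)\le\frac{1+7\alpha}{1-2\alpha}=1+\frac{9\alpha}{1-2\alpha}\le1+16\alpha$, as required.
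\end{proof}

\section{Spam Resistance of Min-PPR}\label{app:spam}

\begin{proof}[Proof of Theorem~\ref{thm:spam}]
Fix an attack, with sets $P,S$ and resulting graph $H$, and let $s\in[0,1]$ be the rank it earns. The vectors $p_c$ and $f$ still refer to $G$; write $p'_c$ for the PPRs of $H$. Put
\[
 m'=\min_{c\in K}p'_c,\qquad a=m'[S\cup P],\qquad b=m'[V\setminus P].
\]
Then $sb=(1-s)a$. Indeed, $s=a/(a+b)$ if $K$ is coherent in $H$, and $a=b=0$ if it is not.

For $c\in K$, consider the $N$-step walk in $G$ from $c$, whose endpoint has law $p_c$. Write $p_c=q_c+e_c$, where $q_c[v]$ is the probability that the walk ends at $v$ and avoids $P$ at all times $0,\dots,N$. Thus $e_c\ge0$, and $\|e_c\|$ is the probability that the walk visits $P$. A union bound over time and~\eqref{eq:series} give
\begin{equation}\label{eq:hit}
 h:=\sum_{c\in K}\|e_c\|\ \le\ \sum_{c\in K}\sum_{t\ge0}(1-\eps)^tM^t[c,P]\ =\ \frac1\eps\sum_{c\in K}p_c[P]\ \le\ \frac k\eps\,C[P].
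\end{equation}

A trajectory in $G$ that avoids $P$ has the same probability in $H$. So $q_c$ is supported on $V\setminus P$, and $p'_c\ge q_c$ there. Also, each $q_c=p_c-e_c$ is at least $f-\sum_{d\in K}e_d$. Using any one center for the first bound, and all of them for the second, we obtain
\[
 a\le p'_c[S\cup P]\le1-\|q_c\|=\|e_c\|\le h,
 \qquad\qquad
 b\ge\Big\|\min_{c\in K}q_c\Big\|\ge\|f\|-h.
\]
Consequently $s(\|f\|-h)\le sb=(1-s)a\le(1-s)h$, which simplifies to
\[
 s\,\|f\|\le h.
\]
Since $\eps\tau\le1/6$, Lemma~\ref{lem:mass} gives $\|f\|\ge1/3$. By~\eqref{eq:hit}, we conclude that $C[P]\ge\eps h/k\ge\eps s/(3k)$.
\end{proof}

\end{document}
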